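\documentclass[oneside,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathabx,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\mathfrak s}
\newcommand{\ep}{\varepsilon}
\newcommand{\hmred}{HM^{\rm red}}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\spinc}{spin^c}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\gr}{gr}

\title[The monopole Lefschetz number of an arbitrary diffeomorphism]{On the monopole Lefschetz number of an arbitrary diffeomorphism of a rational homology sphere}
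\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Lefschetz number of the map which an arbitrary orientation preserving diffeomorphism of a rational homology 3-sphere induces on reduced monopole Floer homology. Once Fr{\o}yshov invariants are added to it, this number becomes a sum of classical invariants of the pieces of the geometric decomposition. This extends the formulas of Lin, Ruberman, and Saveliev from covering translations to the whole mapping class group. The main step is a splitting relation along an orbit of spheres or tori. As an application, the Lefschetz number takes only finitely many values on the mapping class group.
\end{abstract}

\maketitle

\section{Introduction}
The mapping class group of a closed oriented 3-manifold $Y$ acts on the monopole Floer homology of Kronheimer and Mrowka \cite{KM}. When $Y$ is a rational homology sphere, each orientation preserving diffeomorphism $f$ has a Lefschetz number $\Lef(f_*)$ on the finite dimensional space $\hmred(Y)$. Lin, Ruberman, and Saveliev \cite[Theorem A]{LRS2} found this number for the covering translation $\tau$ of the double branched cover of a link $L\subset S^3$:
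\begin{equation}\label{E:LRS}
\Lef(\tau_*)\;=\;\frac{2^{|L|}}{16}\,\xi(L)\,-\sum_{\s\ {\rm spin}} h(Y,\s).
\end{equation}
Here $\xi$ is the Murasugi signature and $h$ the Fr{\o}yshov invariant. In this paper we find $\Lef(f_*)$ for every $f$, of finite or infinite order, on every rational homology sphere.

The prime and JSJ decompositions cut $Y$ into hyperbolic and Seifert fibered pieces, and we may assume that $f$ permutes them. For each orbit $v$, consisting of $k_v$ pieces, we Dehn fill one of the pieces along slopes selected by homological rules. This gives a rational homology sphere $Y_v$, with a diffeomorphism $f_v$ extending $f^{k_v}$. Each orbit $e$ of $k_e$ tori similarly gives a lens space $Y_e$ with a diffeomorphism $f_e$. The details are in Section \ref{S:proof}. Write $\spinc(Y)^f$ for the set of $\spinc$ structures fixed by $f$.

\begin{introthm}\label{T:main}
For every orientation preserving diffeomorphism $f$ of a rational homology 3-sphere $Y$,
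\[
\Lef(f_*)\;=\;|H_1(Y;\Z)^f|\cdot\Big(\sum_v k_v\,\Phi(Y_v,f_v)-\sum_e k_e\,\Phi(Y_e,f_e)\Big)\;-\sum_{\s\in\spinc(Y)^f}h(Y,\s),
\]
where the numbers $\Phi$ are as follows.
\begin{itemize}
\item[(i)] If $v$ is hyperbolic, then $f_v$ can be taken to have finite order $n$, and
\[
\Phi(Y_v,f_v)\,=\,n\cdot\lambda(Y_v/f_v)+\tfrac18\dft(Y_v,f_v).
\]
Here $\lambda$ is the Casson--Walker invariant and $\dft$ is the signature defect \eqref{E:def}.
\item[(ii)] If $v$ is not hyperbolic, and $Y_v$ is Seifert fibered over $S^2$ with infinite fundamental group, then $\Phi$ is the mean of the lattice count \eqref{E:nu} over the invariant $\spinc$ structures.
\item[(iii)] The remaining $Y_v$, and all $Y_e$, are spherical, or Seifert fibered over $\R{\rm P}^2$, or connected sums of lens spaces. For them $\Phi$ is the mean of $h$ over the invariant $\spinc$ structures.
\end{itemize}
\end{introthm}

Floer homology has rational coefficients unless stated otherwise, and $\lambda$ is normalized to extend Casson's invariant, with $\lambda(\Sigma(2,3,5))=-1$. We use the graded isomorphism between monopole and Heegaard Floer groups (see \cite[Remark 1.1]{LRS2} for references), but not its naturality. The manifolds in (iii) are $L$-spaces, so their $h$-invariants are given by $\lambda$ and the Turaev torsion \cite{Ru}. Thus no gauge theory is needed to evaluate $\Phi$.

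Case (i) rests on the following formula, which we prove along the way.

\begin{introthm}\label{T:finite}
If $f$ has finite order $n$, then
\[
\Lef(f_*)\;=\;|H_1(Y;\Z)^f|\cdot\Big(n\cdot\lambda(Y/f)+\frac18\dft(Y,f)\Big)\;-\sum_{\s\in\spinc(Y)^f}h(Y,\s).
\]
\end{introthm}

For the involution in \eqref{E:LRS} one has $|H_1(Y;\Z)^\tau|=2^{|L|-1}$ and $\dft(Y,\tau)=\xi(L)$, so that formula is recovered. Cyclic branched covers of knots in integral homology spheres were treated by Lin, Ruberman, and Saveliev \cite{LRS3} and by Ma \cite{Ma1}, and free actions on integral homology spheres by Ruberman and Saveliev \cite{RS}. The closest earlier work in infinite order is Ma's additivity theorem \cite{Ma2} for the invariant $\lambda_{\rm SW}$ of \cite{MRS}. It concerns sums of integral homology $S^1\times S^3$'s along circles or tori that carry the first homology. It does not cover pieces permuted by $f$, tori reversed by $f$, or mapping tori with torsion in their homology.

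\begin{rmk}
Like \eqref{E:LRS}, our formulas give the total Lefschetz number. We do not separate the contributions of individual $\spinc$ structures, except for Seifert fibered manifolds. We also note that one quoted result is used more generally than it is stated in its source: the main theorems of \cite{MRS,LRS1} concern spin structures, and we need them for $\spinc$ structures. The changes this requires are given in Section \ref{S:torus}.
\end{rmk}

\subsection{An outline of the proof}
We add the Fr{\o}yshov invariant to the Lefschetz number and average over the invariant $\spinc$ structures. The result, $\Lambda(Y,f)$, satisfies a four-term relation when $Y$ is cut along an orbit of spheres or tori. To prove the relation, we express $\Lambda$ through monopoles on the mapping torus and stretch it along a copy of $S^1\times S^2$, of $T^3$, or of the torus bundle with monodromy $-1$. As in \cite{Ma2}, the monopole count is handled by the gluing theory of \cite{KM}, and the correction term by excision.

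Torsion creates a new difficulty on $T^3$: both the count and the correction term contain products of contributions from the two sides. These products are odd under conjugation of the $\spinc$ structure on one side, so they cancel in the average.

The relation reduces Theorem \ref{T:main} to geometric pieces. It also reduces Theorem \ref{T:finite} to free actions, since it lets us trade a neighborhood of the singular set for a piece on which the action is free.

\subsection{Calculations and applications}
As a first example, glue the exteriors of two hyperbolic knots with different periods so as to obtain a rational homology sphere. Let $f$ act by the two rotations, interpolating between them near the torus. Theorem \ref{T:main} expresses $\Lef(f_*)$ through two terms of type (i), which belong to Dehn surgeries on the knots, and the Casson--Walker invariant of a lens space.

The mapping class group of a rational homology sphere can contain free groups and elements of positive entropy. The Lefschetz number sees none of this growth.

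\begin{introcor}\label{C:finite}
The function $f\mapsto\Lef(f_*)$ takes finitely many values on the mapping class group of $Y$, and each sequence $j\mapsto\Lef(f_*^j)$ is periodic. Hence an eigenvalue of $f_*$ which is not a root of unity has the same multiplicity in the even and odd parts of $\hmred(Y)$.
\end{introcor}

For integral homology spheres the formula simplifies. Let $\bar\mu$ denote the Neumann--Siebenmann invariant.

\begin{introcor}\label{C:ZHS}
If $Y$ is an integral homology sphere, all the $Y_v$ can be chosen to be integral homology spheres, and $\Lef(f_*)+h(Y)=\sum_v k_v\,\Phi(Y_v,f_v)$. For a Seifert fibered piece, $\Phi$ equals $\lambda(Y_v)$ if $f_v$ preserves the orientation of the fibers and $\bar\mu(Y_v)$ if it reverses it.
\end{introcor}

\subsection{Organization of the paper}
Section \ref{S:proof} states the splitting relation and deduces Theorem \ref{T:main} from it and from the results of Sections \ref{S:floer} and \ref{S:finite}. Section \ref{S:floer} treats slide diffeomorphisms and Seifert fibered manifolds. Section \ref{S:torus} passes to mapping tori, and Section \ref{S:split} proves the splitting relation. Theorem \ref{T:finite} is proved in Section \ref{S:finite}, and the corollaries in Section \ref{S:apps}.

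\section{The splitting relation and the proof of Theorem \ref{T:main}}\label{S:proof}
The mapping torus of $f$ has the rational homology of $S^1\times S^3$, and restriction identifies its $\spinc$ structures with $\spinc(Y)^f$. In particular this set is non-empty, and it has $|H_1(Y;\Z)^f|$ elements. For $\s\in\spinc(Y)^f$ put
\[
\Lambda(Y,f,\s)=\Lef\big(f_*|\,\hmred(Y,\s)\big)+h(Y,\s),
\]
and let $\Lambda(Y,f)$ be the mean of these numbers. The other $\spinc$ structures do not contribute to $\Lef(f_*)$, so our theorems are formulas for $\Lambda(Y,f)$. By \cite[Theorem 3.3]{Ru},
\begin{equation}\label{E:id}
\Lambda(Y,{\rm id})=\lambda(Y).
\end{equation}

\subsection{Cutting along an orbit}
A \emph{branch} of $(Y,f)$ is a connected submanifold $M\subset Y$, bounded by a sphere or a torus $S$, such that $M,f(M),\dots,f^{k-1}(M)$ are disjoint and $g=f^k$ preserves $M$. Let $E$ be the closure of the complement of these $k$ copies of $M$.

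If $S$ is a torus, its two sides are rational homology solid tori with distinct rational longitudes. Since $g$ preserves both longitudes, it acts on $H_1(S)$ as $\pm1$. After an isotopy, $g|_S=\pm{\rm id}$ for a torus and $g|_S={\rm id}$ for a sphere. Let $\ell_M$ be the rational longitude of $M$, and $Z$ the mapping torus of $g|_S$. We choose a manifold $V$ to replace $M$ and a manifold $V'$ to replace $E$. There are three cases.

\smallskip\noindent
\emph{Case $(0)$: $S$ is a sphere.} Both $V$ and $V'$ are balls.

\smallskip\noindent
\emph{Case $(+)$: $S$ is a torus and $g|_S={\rm id}$.} The kernel of $H_1(\partial E;\Q)\to H_1(E;\Q)$ is an $f$-invariant Lagrangian, so its fixed part is a line. Hence there is a unique slope $\ell_E$ on $S$ with $\sum_{j<k} f^j(\ell_E)=0$ in $H_1(E;\Q)$. It differs from $\ell_M$ because $b_1(Y)=0$. Let $V$ and $V'$ be the solid tori with meridians $\ell_M$ and $\ell_E$.

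\smallskip\noindent
\emph{Case $(-)$: $S$ is a torus and $g|_S=-{\rm id}$.} There are four torsion $\spinc$ structures on $Z$. Let $\T(M)$ be the set of those which extend over the mapping torus of $M$. We use the same notation for $E$, and for solid tori bounded by $S$.

\begin{lem}\label{L:types}
For a solid torus $V$, the set $\T(V)$ depends only on the meridian mod $2$. The three possibilities are the two-element subsets of a three-element set, and $\T(M)$ is one of them.
\end{lem}

\begin{proof}
Let $X_2$ be the mapping torus of $g|_M$. It has $b_2=0$, and the torsion of $H_1(X_2)$ is $A=H_1(M)/(g_*-1)$. By duality, $\T(M)$ is a coset of the kernel $K$ of $H_1(S;\Z/2)\to A$. Let $I$ be the image of this map. The group $H_2(Z)$ is generated by $S=\partial M$, so the sequence
\[
0\to H_2(X_2)\to H_2(X_2,Z)\to K\to0
\]
is exact. Duality gives $|H_2(X_2,Z)|=|A|$ and $|H_2(X_2)|=|H_1(X_2,Z)|=|A|/|I|$. Thus $|K|=|I|$, and both equal $2$.

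The manifold $Z$ bounds the $\widetilde D_4$ plumbing, which is spin of signature $-4$. The induced $\spinc$ structure lies in no $\T(M)$, for otherwise there would be a closed $\spinc$ 4-manifold with $c_1^2=0$ and signature $\pm4$. So $\T(M)$ is a pair among the other three. For a solid torus, $K$ is generated by the meridian, and all three pairs occur.
\end{proof}

The set $\T(E)\cap\T(M)$ is non-empty. By the lemma we can choose a solid torus $V'$, with meridian other than $\ell_M$, such that $\T(V')\cap\T(M)=\T(E)\cap\T(M)$. Call a real slope on $S$ \emph{degenerate} if it is the meridian of $V'$, or if the span of its $k$ translates is not transverse to the Lagrangian of $E$. The slope $\ell_M$ is not degenerate, so only finitely many slopes are. Choose a solid torus $V$ with $\T(V)=\T(M)$ whose meridian lies in the same arc of non-degenerate slopes as $\ell_M$. This is possible because each class mod $2$ is dense.

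\smallskip
In all three cases we obtain rational homology spheres
\[
Y_E=E\cup kV,\qquad Y_M=V'\cup M,\qquad L=V'\cup V.
\]
The map $f$ extends over the first, and $g$ over the other two, uniquely up to isotopy.

\begin{pro}\label{P:split}
For any branch,
\[
\Lambda(Y,f)=\Lambda(Y_E,f)+k\,\Lambda(Y_M,g)-k\,\Lambda(L,g).
\]
\end{pro}

\subsection{Proof of Theorem \ref{T:main}}
Write $Y$ as a punctured 3-sphere with the punctured prime summands attached. Up to isotopy, $f$ is a product of slides of summands and of diffeomorphisms preserving this decomposition \cite{McC}. By Proposition \ref{P:slide}, we can change $f$, without changing $f_*$ or its action on $\spinc$ structures, so that it preserves the decomposition. Case $(0)$ of Proposition \ref{P:split} then expresses $\Lambda(Y,f)$ as a sum over orbits of summands. An orbit of length $k$ contributes $k$ times $\Lambda$ of its first return map.

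Now let $Y$ be irreducible, and isotope $f$ to preserve the JSJ tori. Their dual graph is a tree. If $f$ inverts an edge, replace that torus by two parallel copies. Then $f$ preserves a piece, which we call the root, and each torus bounds a branch not containing the root. Apply Proposition \ref{P:split} to a torus on the boundary of the root. Both $Y_E$ and $Y_M$ inherit rooted systems with fewer orbits of tori, and we continue until none are left.

This process defines the pairs $(Y_v,f_v)$. The pairs $(Y_e,f_e)$ are the pairs $(L,g)$ which arise from the tori. It gives
\[
\Lambda(Y,f)=\sum_v k_v\,\Lambda(Y_v,f_v)-\sum_e k_e\,\Lambda(Y_e,f_e).
\]

A diffeomorphism of a hyperbolic piece is isotopic to an isometry \cite{Wa,GMT}. An isometry extends over any Dehn filling it preserves as a map of finite order. Thus $\Lambda=\Phi$ in case (i), by Theorem \ref{T:finite}. A filling of a Seifert piece with $b_1=0$ is Seifert fibered over $S^2$ or $\R{\rm P}^2$, or is a connected sum of lens spaces. Case (ii) is Proposition \ref{P:seifert}. In case (iii), $\hmred$ vanishes, by positive scalar curvature or, over $\R{\rm P}^2$, by \cite{BGW}. \qed

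\section{Slides and Seifert fibered manifolds}\label{S:floer}

\subsection{Slides}
Let $Y=Y_1\#Y_2$. Dragging the connected sum ball around a framed loop $\gamma\subset Y_2$ defines a diffeomorphism of $Y$, called a slide. Its isotopy class depends only on the homotopy class of the framed loop. The two framings of $\gamma$ give slides which differ by the twist along the connected sum sphere.

\begin{pro}\label{P:slide}
For one of the two framings, the slide along $\gamma$ acts as the identity on $\widecheck{HM}(Y)$.
\end{pro}

\begin{proof}
Let $K$ be the push-off of $\gamma$ with framing $-N$, where $N\gg0$. Let $W:Y\to Y'$ be the trace of $(-N)$-surgery on $K$; it is negative definite. The loop $\gamma$ bounds a disk after the surgery. So one of the two slides, $\sigma$, extends over $W$ to a map which is isotopic to the identity on $Y'$.

A $\spinc$ structure on $W$ is determined by its restrictions to the parts lying over $Y_1$ and $Y_2$. Hence $\sigma$ fixes all of them, and
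\[
\widecheck{HM}(W,\s)\circ(\sigma_*-1)=0\quad\text{for all }\s.
\]
The cobordism $W$ belongs to a surgery exact triangle whose maps are signed sums of cobordism maps (\cite[Section 4]{LRS2}; see also \cite{QY}). It is therefore enough to show that the preceding cobordism $W''$ induces zero in every $\spinc$ structure.

Let $a$ be the order of $K$ in homology. Cap off a rational Seifert surface of $K$, inside the handle of $W''$, by a Seifert surface of a torus link. The resulting surface $\Sigma$ has
\[
\Sigma\cdot\Sigma=a^2N+O(1),\qquad -\chi(\Sigma)=a(a-1)N+O(1).
\]
We may assume that its genus is positive and that $\Sigma\cdot\Sigma>-\chi(\Sigma)$. By the blow-up formula \cite[Section 39.3]{KM}, each map induced by $W''$ is also induced by a blow-up of $W''$ in which the proper transform of $\Sigma$ has square zero and $|c_1|$ exceeds $-\chi(\Sigma)$ on it. The corresponding $\spinc$ structure on $S^1\times\Sigma$ has no monopoles \cite[Section 40.1]{KM}, so stretching along $S^1\times\Sigma$ shows that the map is zero.
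\end{proof}

\subsection{Seifert fibered manifolds}
Let $Y$ be Seifert fibered over $S^2$ with infinite fundamental group. Any $f$ is isotopic to a fiber preserving map \cite{Wa,Sc,BO}. We may assume that it commutes or anticommutes with the circle action and is linear near the singular fibers. It then extends over the associated orbifold disk bundle, and over the star-shaped negative definite plumbing $P$ which resolves it. Here $\partial P=\pm Y$. The action on $H_2(P)$ is a permutation of the arms, multiplied by $-1$ if $f$ reverses the fibers.

Fix $\s\in\spinc(Y)^f$. For a characteristic vector $c$ of $P$ inducing $\s$, put $\omega(c)=(c^2+b_2(P))/8$. These numbers lie in one coset of $\Z$. For $j$ in that coset, consider the graph whose vertices are the $c$ with $\omega(c)\ge j$, and whose edges join $c$ to $c\pm2\,{\rm PD}(x)$, where $x$ runs over the spheres of the plumbing. Let $F_j$ be the number of its components preserved by $f$. The graph is connected for $j\ll0$, and we set
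\begin{equation}\label{E:nu}
\nu(Y,f,\s)=\mp\Big(J+\sum_{j>J}F_j\Big),\qquad J\ll0,\quad \partial P=\pm Y.
\end{equation}

\begin{pro}\label{P:seifert}
$\Lambda(Y,f,\s)=\nu(Y,f,\s)$.
\end{pro}

\begin{proof}
We argue as Dai \cite{Dai} does for the conjugation symmetry. By duality we may assume $\partial P=Y$. Let $\psi_c\in\widehat{HM}(Y,\s;\Z)$ be the relative invariant of $(P,c)$.

Adjacent vectors agree outside a neighborhood of a sphere. This neighborhood is a negative definite filling of a lens space, so its relative invariants are the generator of $\widehat{HM}$ times powers of $U$ \cite[Section 39.1]{KM}. It follows that $U^{\omega(c)-j}\psi_c$ depends only on the component of $c$ at level $j$.

By the theorem of Ozsv\'ath and Szab\'o \cite{OS}, in the monopole form given in \cite[Section 2]{Dai}, these classes form a basis of $\widehat{HM}(Y,\s;\Z/2)$. That group lies entirely in odd mod $2$ grading. Hence the integral group has no 2-torsion, and the same classes form a basis over $\Q$. The map $f_*$ permutes this basis as $f$ permutes the components.

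At each level $j\le\max\omega=-h(Y,\s)$, all basis elements map to the same generator of $\overline{HM}$, and $\hmred$ is the kernel of this map. Therefore
\[
\Lef(f_*|\,\hmred(Y,\s))=-\sum_{J<j\le -h}(F_j-1)=-h(Y,\s)-J-\sum_{j>J}F_j.\qedhere
\]
\end{proof}

\section{The Seiberg--Witten invariant of a mapping torus}\label{S:torus}
Let $X$ be the mapping torus of $f$, with base coordinate $t$ and homology orientation $dt$. Fix $\s$, a metric, and a $\spinc$ connection $B$, the last two independent of $t$ near the fiber $Y$. Consider the equations
\[
F_A^+-F_B^+=\tau(\phi),\qquad D^+_A\phi=0.
\]
The reducible solutions form the circle $B+i\R\,dt$ modulo gauge. Call $B$ \emph{admissible} if $D^+$ is invertible at every point of this circle. After a small perturbation, the irreducible solutions then have a signed count $\#\M(X,B)$. By the usual cobordism argument, the count is constant along any path of perturbations for which no reducible solution has a harmonic spinor.

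Let $W$ be a compact $\spinc$ manifold bounded by $(Y,\s)$. Let $W_\infty$ be the union of $W$ and the half $t\ge0$ of the infinite cyclic cover $\widetilde X$. For admissible $B$ the Dirac operator on $\widetilde X$ is invertible, and the one on $W_\infty$ is Fredholm \cite{MRS}. Put
\[
w(X,B)=\ind_{\mathbb C}D^+(W_\infty)+\tfrac18\big(\sign W-c_1(W)^2\big).
\]

\begin{pro}[\cite{MRS,LRS1}]\label{P:trace}
For any metric and admissible $B$,
\[
\Lambda(Y,f,\s)=w(X,B)-\#\M(X,B).
\]
\end{pro}

\begin{proof}
For spin $\s$, the right hand side is independent of choices by \cite[Theorem A]{MRS} and \cite[Section 2.1]{LRS1}, and it equals the left hand side by \cite[Theorem A]{LRS1}. The spin structure plays three roles in those proofs.

First, it provides a base connection. We use $B$ instead. With $A=B+a$, the equations become $d^+a=\tau(\phi)$ and $D^+_B\phi+a\cdot\phi=0$. These are the unperturbed equations of those papers, with $D_B$ in place of the spin Dirac operator. The Weitzenb\"ock formula gains a bounded term, which is treated like the scalar curvature.

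Second, it enters the index formula which makes $w$ independent of $W$ and fixes the absolute grading of the reducible on $Y$. The $\spinc$ index formula does the same, and accounts for the term $c_1(W)^2$.

Third, \cite{LRS1} uses generic metric theorems to make the Dirac operators invertible on $Y$, and on the manifold obtained by cutting $X$ along $Y$ and adding cylindrical ends. We achieve this by varying $B$. A generic $B|_Y$ has no harmonic spinors. The operator on the cut-open manifold then has index zero. By unique continuation, it becomes invertible after a generic change of $B$ in a ball.

The remaining steps are the wall-crossing formula of \cite{MRS} and the long neck index calculation, eigenvalue estimate, compactness, gluing, and chain-level algebra of \cite{LRS1}. They use only that $D_B$ is a Dirac operator with these invertibility properties, and they are unchanged.
\end{proof}

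We will decompose the correction term as
\begin{equation}\label{E:w}
w=r+\tfrac18\,{\rm cs}-\tfrac18\,\eta,
\end{equation}
where, in terms of Chern--Weil forms,
\begin{gather*}
r=\ind D^+(W_\infty)-\frac18\int_W\Big(c_1^2-\frac{p_1}3\Big),\\
{\rm cs}=\int_Wc_1^2-c_1(W)^2,\qquad \eta=\int_W\frac{p_1}3-\sign W.
\end{gather*}
None of the three depends on $W$. The term $\eta$ is the signature $\eta$-invariant of $Y$ \cite{APS}. If $B|_Y-i\beta$ is flat, then ${\rm cs}$ is a universal constant times $\int_Y\beta\wedge d\beta$.

\section{Proof of the splitting relation}\label{S:split}

\subsection{The four mapping tori}
Let $X_1$, $X_1'$, $X_2$, $X_2'$ be the mapping tori of $E$, $V'$, $M$, $V$. The base circle has length $1$ for the first and $k$ for the others. Each has boundary $Z$, and
\[
X=X_1\cup X_2,\qquad X_1\cup X_2',\qquad X_1'\cup X_2,\qquad X_1'\cup X_2'
\]
are the mapping tori of $Y$, $Y_E$, $Y_M$, $L$. For a quantity $q$ defined for all four, write
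\[
\square\, q=q(Y)-q(Y_E)-k\,q(Y_M)+k\,q(L).
\]
We must show that $\square\,\Lambda=0$. Constructions described for $X_i$ and $X$ are also made for $X_i'$ and the other three unions, with $k$ replaced by $1$ when $X_1$ is replaced by $X_1'$.

By the Mayer--Vietoris sequence, $H^j(X_i;\R)\to H^j(Z;\R)$ is injective for $j=1,2$. The two images in $H^1(Z;\R)$ span it and intersect in $\R\,dt$. By our choice of $V$ and $V'$, the images for $X_i$ and $X_i'$ are the same.

Fix torsion $\spinc$ structures $\s_1$ on $X_1$ and $\s_2$ on $X_2$ which agree on $Z$. Each $X_i'$ has exactly one torsion $\spinc$ structure with the same restriction. Give $Z$ a metric $dt^2+g_S$, where $g_S$ is round or flat and extends over $V'$ with non-negative scalar curvature. Use that extension on $X_1'$, and any metrics with product boundary on the other pieces.

All data will be independent of $t$ in a \emph{product region}. In $X_1$ this is a collar of $E$. In the other pieces it lies over an arc of the base circle containing the $k$ points with $t\in\Z$.

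Let $\TT$ be the torus of flat $\spinc$ connections on $Z$. Restriction of flat connections from $X_i$ is a covering onto an affine subtorus of $\TT$. Denote its degree by $d_i$. For $X_i'$ the degree is $1$.

\smallskip\noindent
\emph{Cases $(0)$ and $(-)$.} Here $\TT$ is a circle, $d_1=k$ and $d_2=1$. No point of $\TT$ has harmonic spinors. In case $(-)$ this is because they would be parallel, while the holonomy around the meridian of $V$ is $-1$. Put $\Pi_1=\Pi_2=\TT$, $\Delta=1$, $\theta=0$ and $v_1=v_2=0$. Let $F$ be a Morse function on $\TT$ with two critical points.

\smallskip\noindent
\emph{Case $(+)$.} Here $Z=T^3$. We take $g_S$ so that a basis $\gamma,\ell_E$ of $H_1(S)$ is orthogonal. Measure holonomy from the translation invariant spin connection. The holonomies along $\gamma$, $\ell_E$ and the $t$-circle are coordinates $u=(u_1,u_2,u_3)\in(\R/2\pi\Z)^3$ on $\TT$, and harmonic spinors exist only at $u=0$. Put
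\[
F=\cos u_1+\cos u_2+\cos u_3,\qquad \Pi_1=\{u_2=\pi\},\qquad \Delta=|\ell_E\cdot\ell_M|.
\]
Let $\Pi_2$ be a translate of the annihilator of $\ell_M$ which misses the critical points of $F$.

The flat connections on $X_1'$ restrict to $\Pi_1$. Those on $X_1$ restrict to $\{u_2=\pi+\theta\}$ for some $\theta=\theta(\s_1)\in[-\pi,\pi]$. If $\theta=\pm\pi$, we use both values, each with weight $1/2$. Conjugation sends $u$ to $-u$, so
\begin{equation}\label{E:theta}
\text{the mean of $\theta$ over all $\s_1$ is zero.}
\end{equation}
Choose $v_i\in H^1(S;\R)$ which translates the flat locus of $X_i$ to $\Pi_i$. For $v_1$ we take $-\theta$ times the $u_2$ direction; for $X_1'$ the vector is zero.

\smallskip
In all cases, let $s$ be the coordinate normal to $Z$, and let $\rho(s)$ increase from $0$ to $1$ along a collar of $\partial X_i$. Put
\[
\omega_i=d\rho\wedge v_i+d\alpha_i,
\]
where the 1-form $\alpha_i$ is supported in a ball outside the product region and the collar. Let $\TT_i$ be the torus of connections on $X_i$ with curvature $\omega_i$. It covers $\Pi_i$ with degree $d_i$. Define a one-dimensional complex $K_i\subset\TT_i$ as follows. In cases $(0)$ and $(-)$, $K_i=\TT_i$. In case $(+)$, $K_1$ is the preimage of $\{u_1=0\}\cup\{u_3=0\}$, and $K_2$ is the preimage of $\Pi_1\cap\Pi_2$. Write $X_i^*$ for $X_i$ with a cylindrical end.

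\begin{lem}\label{L:index}
The Dirac operators on $X_i^*$ parametrized by $\TT_i$ have index zero. For generic $\alpha_i$ they are invertible on a neighborhood of $K_i$.
\end{lem}

\begin{proof}
For $X_1'$ the index vanishes by the Lichnerowicz formula. The closed manifold $X_1\cup-X_1'$ has zero signature, and it has $c_1^2=0$ because $c_1$ is torsion on both halves. So the index vanishes for $X_1$. It then vanishes for $X_2$ and $X_2'$, because it does on the mapping tori. By unique continuation, varying $\alpha_i$ is transverse to the strata of non-invertible operators. These have real codimension at least two.
\end{proof}

The data on $X_1$ are chosen independently of $\s_2$, and those on $X_2$ independently of $\s_1$. All later choices are made at once for the finitely many cases.

\subsection{Reducible solutions}
Insert a neck $[0,R]\times Z$ between $X_1$ and $X_2$. On the neck, perturb the Chern--Simons--Dirac functional by
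\begin{equation}\label{E:pert}
\tfrac\delta2\,\|\phi\|^2+\ep F(u),\qquad 0<\ep\ll\delta\ll1,
\end{equation}
cut off near the two ends. Here $u$ is the harmonic part of the connection. The flow of $F$ is Morse--Smale, $\Pi_1$ is transverse to its stable manifolds, and $\Pi_2$ to its unstable ones. Regularity can therefore be achieved by further small perturbations which vanish on reducible configurations (compare \cite{La}). We add these.

We will use the identity
\begin{equation}\label{E:IMS}
\|D\psi\|^2=\sum_j\|D(\chi_j\psi)\|^2-\sum_j\big\||d\chi_j|\,\psi\big\|^2,\qquad\text{where }\sum_j\chi_j^2=1.
\end{equation}
It shows that lower bounds for a Dirac operator can be patched together over wide overlaps.

\begin{lem}\label{L:red}
Suppose the perturbations are small and $R$ is large. Let $\s$ restrict to $\s_1$ and $\s_2$. Then the reducible solutions in $\s$ form one circle, and none of them has a harmonic spinor. The count of irreducible solutions equals $\#\M(X,B)$ for an admissible $B$ with the following properties:
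\begin{itemize}
\item $B$ lies in $\TT_i$ on $X_i$;
\item on the neck, $B$ is constant in cases $(0)$ and $(-)$; in case $(+)$ it is a path $(u_1(s),\pi,{\rm const})$, where $u_1(s)$ is a downward gradient trajectory of $\ep\cos u_1$;
\item $D_B$ is bounded below on $\widetilde X$, uniformly in $\ep$ and $R$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A$ be a reducible solution, and $u(s)$ its harmonic part on $\{s\}\times Z$. The harmonic part of the curvature equation is $u'=-\ep\nabla F(u)$, up to the cutoff. The curvature of $A$ minus $\omega_1+\omega_2+ds\wedge u'$ is closed and anti-self-dual, so it vanishes because $b_2(X)=0$. Thus $A$ lies in $\TT_i$ on $X_i$ and is the path $u(s)$ on the neck. The same description holds on $X_i^*$, which has no $L^2$ harmonic 2-forms.

The flow preserves $\Pi_1$, and so lifts to an isotopy of $\TT_1$. This identifies the reducibles with those for $\ep=0$, which form one circle in each $\spinc$ structure. In case $(+)$ we have $u_2\equiv\pi$ along this circle, and $u(R)$ runs over a component $c_0$ of $\Pi_1\cap\Pi_2$. The function $u_1(s)$ is determined by $c_0$. Since $u_1(R)\ne\pi$, we have $u_1(0)\to0$ as $R\to\infty$. In all cases, then, $A|_{X_i}$ is close to $K_i$.

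Now deform the perturbation on the neck linearly. We deform it to zero in cases $(0)$ and $(-)$, and to the fixed form $ds\wedge(u_1'(s),0,0)$ in case $(+)$. At each stage the vector field governing $u$ is tangent to $\Pi_1$, and $u_1(s)$ still solves its first component. So the reducibles in $\s$ still form one circle, with the same $u_1$ and $u_2$. Let $B$ be a point of the final circle.

Cover $X$ by the $X_i$ with collars of length $2l$ and by segments of the neck of length $2l$, with overlaps of length $l$. On each of these sets, and throughout the deformation, the Dirac operator differs from a model by $O(\ep l+\delta)$ and a small further perturbation. The model is either an operator on $X_i^*$ near $K_i$, or a translation invariant operator on $\R\times Z$ at a point of $\Pi_1$. The models are uniformly invertible. Choose $l$ large and then the perturbations small. Now \eqref{E:IMS} gives a uniform lower bound at every reducible solution. Hence the count does not change during the deformation. The bound on $\widetilde X$ follows by Fourier transform.
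\end{proof}

In case $(+)$, the set $\Pi_1\cap\Pi_2$ has $\Delta$ components. The class $dt$ is primitive on $X_1$, and is $k$ times a primitive class on $X_2$ and on $Z$. So over a circle in the $u_3$ direction there are $d_1/k$ circles of $\TT_1$, each of degree $k$, and $d_2$ circles of $\TT_2$, each of degree one. The $\spinc$ structures restricting to $(\s_1,\s_2)$ therefore correspond to triples $(c_1,c_0,c_2)$, where $c_i\subset\TT_i$ is the circle traced by $A|_{X_i}$. Their number is
\begin{equation}\label{E:number}
\Delta\, d_1d_2/k.
\end{equation}
Forgetting $c_2$, $c_1$, or both gives \emph{corresponding} $\spinc$ structures on the other three mapping tori, with the same $B$ on the neck. These forgetful maps have fibers of constant size. In cases $(0)$ and $(-)$ there is just one $\spinc$ structure over $(\s_1,\s_2)$ on each mapping torus, in agreement with \eqref{E:number}.

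\subsection{The monopole count}
Let $\mathfrak m$ be the mean of $\#\M(X,B)$ over the $\spinc$ structures restricting to $(\s_1,\s_2)$.

\begin{lem}\label{L:count}
$\square\,\mathfrak m=\theta\cdot C(\s_2)$, where $C(\s_2)$ does not depend on $\s_1$.
\end{lem}

\begin{proof}
We recall the Floer complex of $Z$ for the perturbation \eqref{E:pert}. There are no irreducible critical points. Over each critical point $p^a$ of $F$, of Morse index $a$, there are reducible critical points $p^a_i$ with $i\in\Z$. They are boundary-stable exactly when $i\ge0$. We can normalize the grading by $\gr p^a_i=a+2i$ for $i\ge0$ and $\gr p^a_i=a+2i+1$ for $i<0$, with one exception: in case $(+)$, the gradings over the maximum $p^3$ are lower by $2$. The reducible differential $\bar\partial$ vanishes, except that $\bar\partial p^3_i=\pm p^0_i$ in case $(+)$. For $T^3$ these are the results of \cite[Section 37]{KM}, applied to $-Z$. In the other cases they follow from non-negative scalar curvature and the absence of harmonic spinors, as in \cite[Section 36]{KM}.

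Let $n_i(c)$ be the count of the zero-dimensional moduli space on $X_i^*$ with limit $c$. We let $R\to\infty$, as in the proof of the composition law \cite[Section 26.1]{KM}. By Lemma \ref{L:red}, the parametrized moduli space has no reducible boundary points. Its boundary-obstructed ends involve $\bar\partial^s_u$, which is zero. So the total count over $(\s_1,\s_2)$ is
\[
\sum_c\pm\, n_1(c)\,n_2(c).
\]
The signs depend only on $c$ and on the oriented subspaces $H^1(X_i;\R)$ and $\R\,dt$ of $H^1(Z;\R)$. They are therefore the same for all four mapping tori.

By Lemma \ref{L:index}, the moduli space on $X_1^*$ with limit $c$ has dimension $b_1(X_1)-1-\gr c$. The points $c$ which occur are thus
\[
p^0_0,\ p^1_{-1}\quad\text{in cases $(0)$ and $(-)$};\qquad p^1_0,\ p^2_{-1},\ p^3_0\quad\text{in case $(+)$}.
\]

If $c$ is boundary-unstable, the solutions on $X_1^*$ are reducible. Each connection in $\TT_1$ flowing to $c$ contributes the projectivized kernel of a complex operator of index one, that is, one point. Hence $n_1(c)$ is $d_1$ times the intersection number of $\Pi_1$ with a stable manifold. In the same way, if $c\ne p^3_0$ is boundary-stable, then $n_2(c)$ is $d_2$ times the intersection number of $\Pi_2$ with an unstable manifold. The total count therefore has the form
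\[
d_2\,A_1(X_1)+d_1A_2(X_2)+a_1(X_1)\,a_2(X_2),
\]
where each function depends only on the indicated piece. Here $a_i=\pm n_i(p^3_0)$ in case $(+)$, and $a_i=0$ otherwise. Dividing by \eqref{E:number}, we get
\begin{equation}\label{E:product}
\square\,\mathfrak m=\frac k\Delta\Big(\frac{a_1(X_1)}{d_1}-a_1(X_1')\Big)\Big(\frac{a_2(X_2)}{d_2}-a_2(X_2')\Big).
\end{equation}

It remains to compute the first bracket in case $(+)$. Count the ends of the one-dimensional moduli space on $X_1^*$ with limit $p^0_0$. Breaking at a boundary-stable point contributes $\pm a_1(X_1)$, by the formula for $\bar\partial$. Breaking at the points $p^2_{-1}$ contributes $d_1$ times a constant. The remaining ends are the reducible solutions with limit $p^0_0$. Let $z(X_1)$ be their count. Then
\[
\frac{a_1(X_1)}{d_1}-a_1(X_1')=\pm\Big(\frac{z(X_1)}{d_1}-z(X_1')\Big).
\]

The number $z(X_1)$ counts the connections in $\TT_1\setminus K_1$ which have an $L^2$ harmonic spinor when continued by the flow along the end. Stop the flow after time $T$. For each finite $T$ this gives a continuous Fredholm family over $\TT_1$, and these families are homotopic. By \eqref{E:IMS}, they are invertible near $K_1$ for all $T\le\infty$. Away from $K_1$ they converge in norm as $T\to\infty$. So, up to a universal sign, $z(X_1)$ is the first Chern number of the index bundle of the family in Lemma \ref{L:index}.

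By additivity of the index, $z(X_1)-d_1z(X_1')$ is then, up to sign, the Chern number of the family over $\TT_1$ on the closed manifold $X_1\cup-X_1'$. The families index theorem evaluates this as $\pm\frac12\langle c_1\cup x\cup y\rangle$, where $x,y$ is a basis of $H^1(X_1;\Z)$. The class $c_1$ is represented by $\pm\frac1\pi\,d\rho\wedge v_1$, so the value is $\pm d_1\theta/2\pi$. The first bracket in \eqref{E:product} is therefore $\pm\theta/2\pi$, with a sign independent of $\s_1$.
\end{proof}

\subsection{The correction term}

\begin{lem}\label{L:w}
For corresponding $\spinc$ structures on the four mapping tori, $\square\,w=\theta\cdot C'(\s_2)$, where $C'(\s_2)$ does not depend on $\s_1$.
\end{lem}

\begin{proof}
We treat the three terms of \eqref{E:w} in turn. Choose a $\spinc$ cobordism $W_M$ from $V$ to $M$ which is a product $I\times S$ along its side, and extend the metric and connection over it. These data depend only on $\s_2$ and $c_2$, so they can be fixed before $\ep$ and $R$. Take a collar $I\times Y_E$ in the product region and replace each copy of $I\times V$ by $W_M$. This gives a cobordism $U$ from $Y_E$ to $Y$. The same construction gives a cobordism from $L$ to $Y_M$.

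\smallskip\noindent
\emph{The term $\eta$.} By Wall's formula \cite{Wall}, $\sign U-k\sign W_M$ is, up to sign, the Maslov index of the Lagrangians of $E$, $kV$ and $kM$. It is zero in case $(0)$, and whenever the meridian of $V$ is $\ell_M$.

Otherwise we are in case $(-)$. Move the meridian of $V$ towards $\ell_M$ through non-degenerate slopes; this does not change the Maslov index. Eventually the Lagrangian of $kV$ is the graph of a definite form on that of $kM$. So the index is $\pm k$, and the sign depends only on the side from which $\ell_M$ is approached. The same sign occurs with $V'$ in place of $E$. Since $\int_Up_1=k\int_{W_M}p_1$, we conclude that $\square\,\eta=0$.

\smallskip\noindent
\emph{The term $r$.} Attach to $U$ the negative half of the cyclic cover for $Y_E$ and the positive half of $\widetilde X$, with $U$ taking the place of the collar. Call the result $U_\infty$. By additivity of the index,
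\[
r(Y)-r(Y_E)=\ind D^+(U_\infty)-\frac k8\int_{W_M}\Big(c_1^2-\frac{p_1}3\Big).
\]
Let $W_M^\infty$ be obtained from $W_M$ by attaching the corresponding halves of $\widetilde X_2'$ and $\widetilde X_2$, and then a cylindrical end along the boundary $\R\times S$. Its Dirac operator is Fredholm, by Lemma \ref{L:index} and \eqref{E:IMS}.

Away from the $k$ copies of $W_M$, the manifold $U_\infty$ is covered by its two periodic ends and by the part lying over $E$ and the neck. Each of these three sets is contained in one of the two cyclic covers. By Lemma \ref{L:red} and \eqref{E:IMS}, $D$ is uniformly bounded below on spinors supported outside a fixed neighborhood of the copies of $W_M$. On any fixed larger neighborhood, $D$ converges to the operator of $W_M^\infty$ as $\ep\to0$ and $R\to\infty$.

Apply \eqref{E:IMS} again, together with the min-max principle. In each chirality, $D^2$ on $U_\infty$ has exactly $k\dim\ker D^\pm(W_M^\infty)$ eigenvalues near zero, and the rest of its spectrum is bounded away from zero. Non-zero eigenvalues pair off between the chiralities, so
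\[
\ind D^+(U_\infty)=k\ind D^+(W_M^\infty).
\]
The same argument applies to $L$ and $Y_M$, with one copy of $W_M$. Hence $\square\,r=0$.

\smallskip\noindent
\emph{The term ${\rm cs}$.} In cases $(0)$ and $(-)$, $B$ is flat on the fibers and this term is zero. In case $(+)$, the curvature of $B|_Y$ is supported in $k$ collars of $S$, where it equals $ds\wedge b'(s)$ for a path $b(s)\in H^1(S;\R)$. The path consists of three segments. Their increments are $v_1$, a vector $v_0$ determined by the neck, and $-v_2$.

Since $\ell_E\ne\ell_M$, we can translate the path uniquely so that it starts in the annihilator of $\ell_E$ and ends in that of $\ell_M$. It then extends, by closed forms on $E$ and on the copies of $M$, to a 1-form $\beta$ on $Y$, and $B|_Y-i\beta$ is flat. So ${\rm cs}$ is a constant times $k\int b\wedge b'\,ds$. That is,
\[
{\rm cs}=k\,Q(v_1,v_0,v_2),
\]
where the quadratic form $Q$ depends only on $\ell_E$ and $\ell_M$. The same formula holds for the other three fibers, with the same $v_0$. Only the cross term between $v_1$ and $v_2$ survives in $\square\,{\rm cs}$, and $v_1$ is $\theta$ times a fixed vector.
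\end{proof}

\begin{proof}[Proof of Proposition \ref{P:split}]
Average $\Lambda(\,\cdot\,,\s)$ over the $\spinc$ structures lying over $(\s_1,\s_2)$, on each of the four mapping tori. By Proposition \ref{P:trace} and Lemmas \ref{L:count} and \ref{L:w}, applying $\square$ to the result gives $\theta(\s_1)\,(C'(\s_2)-C(\s_2))$.

Now average over the pairs $(\s_1,\s_2)$. This weights all $\spinc$ structures equally on each of the four mapping tori. In case $(-)$ the reason is that, by our choice of $V$ and $V'$, the same set of $\spinc$ structures on $Z$ extends over all four. The average is zero, because $\theta=0$ in cases $(0)$ and $(-)$, and by \eqref{E:theta} in case $(+)$.
\end{proof}

\section{Diffeomorphisms of finite order}\label{S:finite}
Let $f$ generate a group $G$ of order $n$, and put $Q=Y/G$. Point stabilizers are cyclic groups of rotations. Hence the singular set is a link, and no element of $G$ reverses one of its components. A tubular neighborhood $V$ of a component is thus a branch of type $(+)$. Its stabilizer $\Z/m$, where $m=n/k$, acts by rotations, and acts freely on $\partial V$. We give the component the rational framing $\ell_E$. This is the lift of the rational longitude of its image in $Q$.

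\subsection{The signature defect}

\begin{lem}\label{L:free piece}
Let $\Z/m$ act on a solid torus $V$ by rotations, freely on $\partial V$. There is a rational homology solid torus $M$ with a free $\Z/m$ action which has the same boundary and the same rational longitude as $V$. It is equivariantly cobordant to $V$ relative to the boundary.
\end{lem}

\begin{proof}
We may assume that the action on $V$ is not free. The generator acts on $\partial V$ as translation by $x/m$, for some primitive class $x$. The action extends freely over the solid torus with meridian $\gamma$ exactly when $\gamma\cdot x$ is prime to $m$. There is such a $\gamma$ at distance one from the meridian $\mu$ of $V$. The corresponding solid torus $V_0$ is obtained from $V$ by attaching an equivariant 2-handle.

Fiber $V_0$ by curves of slope $\gamma+m\mu$. The translates of a fiber near the boundary are $m$ disjoint fibers. Equivariant Dehn surgery on them produces a Seifert manifold over the disk with a free action. Its longitude is determined by the sum of the Seifert invariants, so it can be made equal to $\mu$. The surgeries are realized by free orbits of 2-handles.
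\end{proof}

By this lemma and the finiteness of $\Omega_3(BG)$, some number $q$ of copies of $Y$ bounds a compact oriented $G$-manifold $W$. For $g\ne1$ put
\[
\fp(g,W)=-\sum_p\cot\frac{\alpha_p}2\cot\frac{\beta_p}2+\sum_\Sigma e(\Sigma)\csc^2\frac{\vartheta_\Sigma}2.
\]
The sums are over the isolated fixed points and the fixed surfaces of $g$. The angles are the rotation angles of $g$, and $e(\Sigma)$ is the normal Euler number relative to our framings. Define
\begin{equation}\label{E:def}
\dft(Y,f)=\frac1q\Big(\sign W-n\sign(W/G)+\sum_{g\ne1}\fp(g,W)\Big).
\end{equation}
This does not depend on $W$, by the $G$-signature theorem \cite{AS}. A surface with pointwise stabilizer of order $m$ contributes $(m^2-1)\,e(\Sigma)/3$ to the last sum.

For the double branched cover of an oriented link, let $W$ be the double cover of the 4-ball branched along a Seifert surface. Then $\sign W$ is the link signature and $e(\Sigma)$ is the sum of the pairwise linking numbers. So $\dft=\xi(L)$, as claimed in the introduction.

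Theorem \ref{T:finite} asserts the vanishing of
\[
\kappa(Y)=\Lambda(Y,f)-n\lambda(Q)-\tfrac18\dft(Y,f).
\]

\subsection{Reduction to the singular set}

\begin{lem}\label{L:free}
If the action is free, then $\kappa(Y)=0$.
\end{lem}

\begin{proof}
We follow \cite{RS}. Each $\s\in\spinc(Y)^f$ admits $n$ lifts of the action, and so is the pullback of exactly $n$ structures $\mathfrak t$ on $Q$. Pull back a metric and a generic 1-form $\beta$ from $Q$. Let $B$ be a flat connection plus $i\beta$, and use these $t$-independent data on $X$ and on $S^1\times Q$.

The Chern--Simons--Dirac functional is both monotone and periodic along a solution on $\widetilde X$. Hence every solution is independent of $t$ in temporal gauge. The irreducible solutions on $(X,\s)$ are thus the $f$-invariant irreducible monopoles on $Y$, and these are the pullbacks of those on the $n$ manifolds $(Q,\mathfrak t)$.

At any $t$-independent configuration the linearization is $\partial_t+H$, with $H$ self-adjoint. It is invertible on all non-zero Fourier modes in $t$, and on the zero mode it is the same for $X$ as for $S^1\times Q$. So regularity and signs agree, and the count for $\s$ is the sum of the counts for the $\mathfrak t$.

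In \eqref{E:w}, the term $r$ is now $-\frac12$ times the $\eta$-invariant of the Dirac operator \cite{APS}. The Dirac operator of $\s$ is the direct sum of those of the $\mathfrak t$, so $r$ is additive. So is ${\rm cs}$. Proposition \ref{P:trace} gives
\[
\Lambda(Y,f,\s)=\sum_{\mathfrak t}\Lambda(Q,{\rm id},\mathfrak t)+\tfrac18\big(n\,\eta(Q)-\eta(Y)\big).
\]
The last bracket equals $\dft(Y,f)$. Now average over $\s$ and use \eqref{E:id}.
\end{proof}

\begin{lem}\label{L:local}
There is an invariant $c(V,\ell)$ of a solid torus $V$ as in Lemma \ref{L:free piece}, with a non-meridional slope $\ell$, such that
\[
\kappa(Y)=\sum_i k_i\,c(V_i,\ell_i).
\]
The sum is over the orbits of singular circles, with lengths $k_i$, neighborhoods $V_i$ and framings $\ell_i$.
\end{lem}

\begin{proof}
Write $Y=E\cup kV$ for one orbit, and let $M$ be as in Lemma \ref{L:free piece}. We claim that
\begin{equation}\label{E:kappa}
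\kappa(E\cup kV)-\kappa(E\cup kM)=k\,\big(\kappa(V'\cup V)-\kappa(V'\cup M)\big).
\end{equation}
The term $\Lambda$ satisfies this relation by Proposition \ref{P:split}. The term $n\lambda(Q)$ satisfies it by the same proposition, applied to the identity map of the quotient, together with \eqref{E:id}.

For $\dft$, use the cobordism which is $I\times E$ together with $k$ copies of the cobordism from $V$ to $M$. Signatures add by Wall's formula, both upstairs and downstairs, because $V$ and $M$ have the same longitude. The framings of the singular circles in $E$ are the same at both ends, so their annuli have $e=0$. The core of $V$ has the framing $\ell_E$ both in $Y$ and in $V'\cup V$. The same remarks apply with $V'$ in place of $E$, and \eqref{E:kappa} follows.

Let $c(V,\ell_E)$ be the bracket on the right of \eqref{E:kappa}. To see that it does not depend on $M$, take $k=1$ and let $E$ be a free replacement of $V'$. By Lemma \ref{L:free}, the bracket then equals $\kappa(E\cup V)$. Finally, replace the singular orbits of $Y$ one at a time and apply Lemma \ref{L:free}.
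\end{proof}

\subsection{Vanishing of the local terms}
Let $Y$ be a rational homology sphere with a circle action without fixed points, and let $G\subset S^1$. Then $Y$ bounds an orbifold disk bundle $N$ whose zero section has self-intersection $e\ne0$. The singular points of $N$ are cones on lens spaces $L_i$, of orders $\alpha_i$, on which $G$ also acts.

\begin{lem}\label{L:circle}
In this situation $\kappa(Y)=\sum_i\kappa(L_i)$.
\end{lem}

\begin{proof}
Since $f$ is isotopic to the identity, $\Lambda=\lambda$ for $Y$ and for each $L_i$. The Casson--Walker invariant of a Seifert manifold \cite[Section 6.1]{Le} can be written as
\[
\lambda(Y)=\sum\lambda(L_i)+\frac{\sign e}8-\frac e{24}-\frac1{24e}\Big(2-\sum\big(1-\alpha_i^{-2}\big)\Big).
\]
The same formula applies to $Q$, with $L_i/G$, $ne$ and $\alpha_i/m_i$ in place of $L_i$, $e$ and $\alpha_i$, where $m_i=\gcd(n,\alpha_i)$. Hence $\lambda(Y)-n\lambda(Q)$ exceeds $\sum(\lambda(L_i)-n\lambda(L_i/G))$ by
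\begin{equation}\label{E:excess}
\frac{(1-n)\sign e}8+\frac{(n^2-1)\,e}{24}+\sum\frac{m_i^2-1}{24\,e\,\alpha_i^2}.
\end{equation}

Remove the cones from $N$. The resulting cobordism and its quotient both have signature $\sign e$. Its singular set consists of the punctured zero section, with stabilizer of order $n$, and of the punctured fibers over the cone points, with stabilizers of orders $m_i$. Our framings are the rational longitudes. So the relative Euler numbers of these surfaces are their rational self-intersections in $N$, namely $e$ and $1/(e\alpha_i^2)$. By \eqref{E:def}, $\frac18(\dft(Y)-\sum\dft(L_i))$ also equals \eqref{E:excess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
By Lemma \ref{L:local}, it is enough to show that $c(V,\ell)=0$. Write the translation of $\partial V$ as $x/m$, with $x$ primitive and different from both $\ell$ and the meridian. Let $V'$ have meridian $\ell$. Rotation in the direction $x$ is a circle action on $Y_0=V'\cup V$, without fixed points, which contains $\Z/m$. Let $\alpha$ be the multiplicity of the core of $V$, and let $L_V$ be the link of the corresponding point of $N$.

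Form $Y_1$ from $Y_0$ by replacing neighborhoods of $\alpha$ regular fibers with copies of $V$. This changes $e$ by an integer, which we cancel by surgery on another regular fiber. The longitude of a fiber is determined by its Seifert invariant and by $e$. So each copy of $V$ in $Y_1$ has framing $\ell$, and the framing of $V'$ is unchanged. Lemmas \ref{L:local} and \ref{L:circle} give
\[
\alpha\,c(V,\ell)=\kappa(Y_1)-\kappa(Y_0)=\alpha\,\kappa(L_V).
\]
The right hand side depends only on $V$ and $x$. Since one $x$ can serve any two given slopes, $c(V,\ell)$ is independent of $\ell$.

We may therefore take $\ell$ at distance one from the meridian and such that the action on $V'$ is free. Then $c(V,\ell)=\kappa(S^3)$ for the action generated by $(z_1,z_2)\mapsto(\zeta^pz_1,\zeta z_2)$, where $\zeta=e^{2\pi i/m}$. Let $d=\gcd(p,m)$, $p=dp'$ and $m=dm'$. The quotient is the link of the singularity $\frac1{m'}(p',1)$. Its Casson--Walker invariant is $s(p',m')/2$, where $s$ is the Dedekind sum. Computing \eqref{E:def} on the 4-ball, whose fixed disks have $e=0$, gives
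\[
\dft=-\sum_{\substack{0<j<m\\ m'\nmid j}}\cot\frac{\pi jp'}{m'}\cot\frac{\pi j}m=-d\sum_{0<j<m'}\cot\frac{\pi jp'}{m'}\cot\frac{\pi j}{m'}=-4m\,s(p',m').
\]
Since $\Lambda(S^3,f)=0$, it follows that $\kappa(S^3)=0$.
\end{proof}

\section{Proofs of the corollaries}\label{S:apps}

\begin{proof}[Proof of Corollary \ref{C:finite}]
There are finitely many ways to permute the prime summands and the JSJ pieces. Each torus has two distinguished slopes, so there are also finitely many possible actions on the homology of the tori. The filling slopes of Section \ref{S:proof} can therefore be chosen from a finite set, and only finitely many manifolds $Y_v$ and $Y_e$ occur.

For each of them, $\Phi$ takes finitely many values. In case (i) this is because a hyperbolic piece has finitely many isometries. In case (ii), $\Phi$ depends only on a signed permutation of the arms, and in case (iii) only on a set of $\spinc$ structures. This proves the first claim.

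The sequence $\Lef(f_*^j)$ satisfies a linear recurrence which can be run in both directions. As it takes finitely many values, it is periodic. The last claim follows from the linear independence of the sequences $j\mapsto z^j$ for distinct $z\in\mathbb C^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ZHS}]
In an integral homology sphere, a branch bounded by a torus has the integral homology of a solid torus. So we can take the meridian of $V$ to be $\ell_M$ in case $(-)$ as well, and then $Y_E$ is an integral homology sphere.

In case $(+)$, the slope $\ell_E$ is the framing which a Seifert surface induces on the link formed by the cores of the $k$ solid tori. It is therefore at distance one from $\ell_M$. In case $(-)$, the set $\T(E)\cap\T(M)$ has one element. So the meridian of $V'$ lies in a different class mod $2$ from $\ell_M$, and can be chosen at distance one from it. In both cases $Y_M$ is an integral homology sphere and $L=S^3$.

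The plumbing of a Seifert fibered integral homology sphere has no two equal arms. Hence $f_v$ acts on $H_2(P)$ as $\pm1$, and by Proposition \ref{P:seifert} this sign determines $\Phi$. For the sign $+$ we compare with the identity and get $\lambda(Y_v)$. For the sign $-$ we compare with the Montesinos involution. By \eqref{E:LRS} we get one eighth of the signature of its branch knot, which is $\bar\mu(Y_v)$ by \cite{Sa}. For $S^3$ and the Poincar\'e sphere, $h=\lambda=\bar\mu$.
\end{proof}

\end{document}
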